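\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage[vmargin=1in, hmargin=1.3in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\setenumerate[0]{label=(\alph*)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\E}{\mathcal{E}}

\title{Flexible Surfaces by Sliding a Tube}
\author{Claude}
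\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lehman showed that each homology class of $\CP^2$ or $S^2\times S^2$ contains a surface all of whose mapping classes extend over the 4-manifold, apart from those ruled out by Rochlin's form, and that a smooth plane curve has this property after one stabilization. We give a short proof of both theorems by sliding the feet of a single tube. The proof works in every closed simply connected smooth 4-manifold.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, oriented, simply connected smooth 4-manifold, and let $\Sigma\subset M$ be a closed, connected, oriented surface. The \textit{extendable subgroup} $\E(M,\Sigma)$ of the mapping class group $\Mod(\Sigma)$ consists of the classes induced by orientation preserving diffeomorphisms of $M$ that carry $\Sigma$ to itself. When it is all of $\Mod(\Sigma)$, the surface is \textit{flexible}. A \textit{characteristic} surface, one whose mod 2 homology class is dual to $w_2(M)$, carries Rochlin's quadratic form $q_\Sigma$, and $\E(M,\Sigma)$ lies in the stabilizer $\Mod(\Sigma)[q_\Sigma]$ of this form. When these two groups agree, the surface is \textit{spin-flexible}. Hirose posed the following problem (see \cite[Question 1.1]{Leh}).

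\begin{question}\label{question}
Is every non-characteristic class in $H_2(M;\Z)$ represented by a flexible surface?
\end{question}

Lehman \cite[Theorem A]{Leh} answered this for $M=\CP^2$ and $M=S^2\times S^2$, by proving the next theorem for those two manifolds. Our purpose is to give a simpler proof, which turns out to need no restriction on $M$.

\begin{maintheorem}\label{thmA}
Every non-characteristic class in $H_2(M;\Z)$ is represented by a flexible surface, and every characteristic class by a spin-flexible surface.
\end{maintheorem}

Call a surface $S\subset M$ \textit{simple} if $\pi_1(M\setminus S)$ is generated by a meridian. The \textit{stabilization} $S\#T\subset M\#S^4\cong M$ is the connected sum of $S$ with an unknotted torus $T\subset S^4$. Every class has a simple representative, so Theorem \ref{thmA} follows from the next result. Its last sentence is \cite[Theorem B]{Leh}.

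\begin{maintheorem}\label{thmB}
Let $S\subset M$ be simple. Then $S\#T$ is spin-flexible if $S$ is characteristic, and flexible if it is not. In particular, the stabilization of a smooth plane curve $X_d\subset\CP^2$ of degree $d$ is spin-flexible for odd $d$ and flexible for even $d$.
\end{maintheorem}

As in \cite{Leh}, all the extensions that we construct are isotopic to the identity of $M$.

\medskip
\textbf{Context and Related Work.} Spin-flexibility of unknotted surfaces in $S^4$ is due to Montesinos \cite{Mon} in genus one and to Hirose \cite{Hir02} in general. Further examples were found by Hirose \cite{Hir05} and Hirose--Yasuhara \cite{HY}. The only earlier proof of Lehman's theorems known to us is the original one. It combines Hirose's theorem in $S^4$, the generation theorems of Calderon--Salter for spin and framed mapping class groups \cite{CS21,CS23}, and Ferretti's work on positive braids \cite{Fer}, and it treats plane curves of degree at most four separately. We use none of these results.

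In the topological category, (spin) flexibility has recently been established by Pyronneau \cite{Pyr} for surfaces with simply connected complement and by Lehman--Lewis \cite{LL} for unstabilized plane curves. Smoothly, the stabilization in Theorem \ref{thmB} cannot be omitted in general: Baykur--Sunukjian \cite{BS26} construct simple surfaces of positive genus on whose first homology every extendable class acts by $\pm I$. We do not address whether it can be omitted for $X_d$.

Several of our ideas have earlier sources. That a 1-handle on a surface is governed by the homotopy class of its core goes back to Hosokawa--Kawauchi \cite{HK} and Boyle \cite{Boy}; see \cite[Section 2]{BS16} for general 4-manifolds. Lemma \ref{handles} is a version of their argument that remembers the parametrization of the handle. Its last step plays the role of the parity change in \cite[Section 4]{Leh}. Producing diffeomorphisms by moving the locus of a surgery is Wall's method for $M\#(S^2\times S^2)$ \cite{Wal}. Lehman also pushes the stabilizing torus around the surface as a whole \cite[Section 5]{Leh}, and our gain comes from moving its two feet independently. Finally, Section \ref{sec:mcg} adapts Lickorish's curve surgery \cite{Lic} and the usual induction on genus \cite[Chapter 4]{FM}; compare the treatments of spin mapping class groups in \cite{Hir02,Ham}.

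\medskip
\textbf{General overview.} The surface $\Sigma=S\#T$ is $S$ with a tube attached. Let $m$ be the belt circle of the tube. Drag the two feet around $S$ and back to where they started. When $S$ is simple, the stretched tube can be isotoped back to its old position, possibly with a twist about $m$. So every mapping class obtained by dragging the feet is extendable, up to a factor of the Dehn twist $T_m$. If $S$ is not characteristic, then $T_m$ is extendable as well. A Hopf band supplies one more twist $T_c$, about a curve $c$ that crosses $m$ once.

The rest of the argument takes place on the surface. Curve surgery shows that these extendable classes suffice to move any nonseparating curve to $m$ or to $c$. Flexibility follows immediately, and spin-flexibility follows by induction on the genus.

\medskip
\textbf{Outline of the paper.} Section \ref{sec:ext} constructs the extendable classes. Section \ref{sec:mcg} identifies the group that they generate. Section \ref{sec:proofs} deduces the two theorems.

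\medskip
\textbf{Conventions and notation.} Everything is smooth, and corners are rounded without comment. Surfaces are closed, connected and oriented unless we say otherwise. Curves are simple and closed, and are usually identified with their isotopy classes. Two curves are \textit{dual} if they can be made to meet transversely in one point. For dual curves $a,b$, the Dehn twists satisfy $T_a(b)=T_b^{-1}(a)$. We use the Dehn--Lickorish theorem in the form that twists about nonseparating curves generate $\Mod(\Sigma)$ \cite[Theorem 4.1]{FM}.

\section{Extension Methods and Rochlin's Form}\label{sec:ext}

For a surface with inclusion map $e:\Sigma\to M$, put
\[ \E_0(M,\Sigma)=\{f\in\Mod(\Sigma)\mid e\circ f \text{ is isotopic to } e\}. \]
This is a group, and it is contained in $\E(M,\Sigma)$ by isotopy extension.

\subsection{Rochlin's quadratic form}
A \textit{quadratic form} on $\Sigma$ is a map $q:H_1(\Sigma;\Z/2)\to\Z/2$ with $q(x+y)=q(x)+q(y)+x\cdot y$. It satisfies
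\begin{equation}\label{twistq}
q(T_a(x))=q(x)+(x\cdot a)\,(q(a)+1).
\end{equation}
Thus the twist about a nonseparating curve $a$ preserves $q$ exactly when $q(a)=1$.

Suppose that $\Sigma\subset M$ is characteristic. Span a curve $a\subset\Sigma$ by a compact oriented surface $F\subset M$ that leaves $\Sigma$ normally and has interior transverse to $\Sigma$. Let $q_\Sigma(a)\in\Z/2$ be the number of points of $\operatorname{int}(F)\cap\Sigma$, plus the obstruction to extending the normal field of $a$ in $\Sigma$ to a nowhere zero normal field of $F$. This defines a quadratic form, independent of the choices \cite{FK}. Diffeomorphisms of $(M,\Sigma)$ respect the construction, so
\begin{equation}\label{upper}
\E_0(M,\Sigma)\le\E(M,\Sigma)\le\Mod(\Sigma)[q_\Sigma].
\end{equation}

\subsection{Hopf bands}
A \textit{Hopf band} is an unknotted annulus in $S^3$ with one full twist.

\begin{lemma}[{Hirose \cite[Proposition 2.1]{Hir05}}]\label{hopf}
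Let $B\subset M$ be a 4-ball whose interior misses $\Sigma$. If an annular neighborhood $A\subset\Sigma$ of a curve $c$ is a Hopf band in $\partial B$, then $T_c\in\E_0(M,\Sigma)$.
\end{lemma}

\begin{proof}
A Hopf band is a page of an open book on $S^3$ with monodromy $T_c^{\pm1}$. Push $A$ into a smaller concentric sphere in $B$, keeping it joined to the rest of $\Sigma$ by radial annuli. Carry it once around the open book of that sphere, and push it back out.
\end{proof}

\subsection{Tubes}
A \textit{1-handle} on a surface $S\subset M$ is an embedding $h:[0,1]\times D^2\to M$ with $h^{-1}(S)=\{0,1\}\times D^2$, which leaves $S$ in a normal direction at both ends. Its \textit{feet} are the parametrized disks $h|_{\{0,1\}\times D^2}$. Removing their interiors from $S$ and gluing in the tube $[0,1]\times S^1$ gives an abstract surface $\Sigma$, which we require to be orientable. The surface $\Sigma$ and its \textit{belt circle} $m=\{1/2\}\times S^1$ depend only on the feet. The handle determines an embedding $e_h:\Sigma\to M$, equal to $h$ on the tube and to the inclusion elsewhere.

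\begin{lemma}\label{handles}
Let $h,h'$ be 1-handles with the same feet on a simple surface $S$. Then $e_{h'}$ is isotopic to $e_h$ or to $e_h\circ T_m$. If $S$ is not characteristic, then $e_{h'}$ is isotopic to $e_h$.
\end{lemma}

\begin{proof}
Take a thin open tubular neighborhood of $S$, trivialized over the feet, and let $X$ be its complement. We may assume that each handle meets this neighborhood in two pieces of the form $(\text{foot})\times(\text{radius})$. Let $P\to X$ be the bundle of linearly independent triples of tangent vectors. Its fiber is homotopy equivalent to $SO(4)$.

Along the part of the core $h([0,1]\times\{0\})$ that lies in $X$, the partial derivatives $(\partial_th,\partial_xh,\partial_yh)$ form a path $\lambda_h$ in $P$. If the radius at the foot $i\in\{0,1\}$ is turned through a full circle, the corresponding end of $\lambda_h$ traces a circle $C_i\subset P$. This circle projects to a meridian of $S$ and depends only on the foot. Call two paths from $C_0$ to $C_1$ \textit{equivalent} if they are homotopic through such paths.

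\smallskip
\textit{Step 1: if $\lambda_h$ and $\lambda_{h'}$ are equivalent, then $e_h$ and $e_{h'}$ are isotopic.}
A homotopy consists of paths $\alpha_s$ in $X$, for $s\in[0,1]$, with independent vector fields $(u_s,v_s,w_s)$ along them. Since $\dim X=4$, general position lets us take every $\alpha_s$ to be a properly embedded arc, radial near its ends. The nowhere zero fields $u_s(t)$ and $\dot\alpha_s(t)$ agree on the boundary of the $(s,t)$-square. They are homotopic rel boundary because $\pi_2(S^3)=0$, so by homotopy lifting we may assume that $u_s=\dot\alpha_s$.

Now prolong $\alpha_s$ radially to $S$ and thicken it in the directions $v_s,w_s$. This gives an isotopy of thin 1-handles with fixed feet. By uniqueness of tubular neighborhoods, we may take it to run from $h(t,\delta z)$ to $h'(t,\delta z)$ for some small $\delta>0$. Shrinking the $D^2$ factor is itself an isotopy, which moves the feet of $h$ and of $h'$ in the same way. Hence $e_h$ and $e_{h'}$ are isotopic.

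\smallskip
\textit{Step 2: the first assertion.}
Consider the exact sequence
\[ \Z/2=\pi_1(SO(4))\longrightarrow\pi_1(P)\longrightarrow\pi_1(X)\longrightarrow1. \]
Let $\varepsilon\in\pi_1(P)$ be the image of the generator, and let $\kappa$ be the class of $C_0$. Since $S$ is simple, $\kappa$ and $\varepsilon$ generate $\pi_1(P)$. Since $\varepsilon$ is central, this group is abelian, and we write it additively.

Slide the ends of $\lambda_{h'}$ to those of $\lambda_h$. The two paths then differ by an element of $\pi_1(P)$, and any multiple of $\kappa$ can be removed by sliding the initial point around $C_0$. So $\lambda_{h'}$ is equivalent either to $\lambda_h$ or to $\lambda_h$ altered by $\varepsilon$. The latter is the path of the twisted handle $(t,z)\mapsto h(t,e^{\pm2\pi it}z)$, whose embedding is $e_h\circ T_m$ for the appropriate sign. Now apply Step 1.

\smallskip
\textit{Step 3: the second assertion.}
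It suffices to show that $\varepsilon$ is a multiple of $\kappa$ when $S$ is not characteristic. As $M$ is simply connected, every mod 2 class in degree two is spherical. So there is a map $\sigma:S^2\to M$ for which $n=\sigma\cdot S$ and $w=\langle w_2(M),\sigma\rangle$ have different parities. Arrange that $\sigma$ meets the neighborhood of $S$ in normal disks, and is constant on one further disk $\Delta\subset\sigma^{-1}(X)$.

A trivialization of $\sigma^*TM$ over $S^2\setminus\operatorname{int}\Delta$ lifts the planar surface $\sigma^{-1}(X)\setminus\operatorname{int}\Delta$ to $P$. The lift of $\partial\Delta$ represents $w\varepsilon$, by the definition of $w_2$. Every other boundary circle lifts to a meridian with a framing that extends over its normal disk. The framing along $C_0$ differs from such a framing by one full turn of the radial vector. So these circles represent $\pm(\kappa+\varepsilon)$, according to the signs of the intersections. In $H_1(P)=\pi_1(P)$ we obtain
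\[ n(\kappa+\varepsilon)+w\varepsilon=0. \]
Since $n+w$ is odd, $\varepsilon=-n\kappa$.
\end{proof}

\subsection{Sliding the feet}
For a nonseparating curve $a$ on a surface $\Sigma$, let $\Sigma_a$ be the surface obtained by cutting along $a$ and gluing in two disks, the \textit{caps}. A mapping class that fixes $a$, possibly exchanging its sides, induces a mapping class of $\Sigma_a$. This defines a homomorphism $\rho_a:\Stab(a)\to\Mod(\Sigma_a)$.

\begin{defn}
The \textit{slide group} of $a$ is $K_a=K_a(\Sigma)=\ker\rho_a$. It contains $T_a$.
\end{defn}

\begin{proposition}\label{slide}
Let $h$ be a 1-handle on a simple surface $S$. Embed $\Sigma$ by $e_h$, and put $G=\E_0(M,\Sigma)$. Then $K_m\subset G\cup GT_m$. If $S$ is not characteristic, then $K_m\subset G$.
\end{proposition}

\begin{proof}
Represent $k\in K_m$ by a diffeomorphism that preserves the tube and acts on it by $r(t,z)=(t,z)$ or by $r(t,z)=(1-t,\bar z)$. The same formula defines $r$ on $[0,1]\times D^2$. Using $r$ on the feet and $k$ elsewhere gives a diffeomorphism of $S=\Sigma_m$ that represents $\rho_m(k)=1$. By isotopy extension, it is the restriction of a diffeomorphism $\Phi$ of $M$ isotopic to the identity.

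The 1-handle $h'=\Phi^{-1}\circ h\circ r$ has the same feet as $h$, and $e_h\circ k=\Phi\circ e_{h'}$. So $e_h\circ k$ is isotopic to $e_{h'}$, and Lemma \ref{handles} gives both claims.
\end{proof}

\section{Slide Groups and Spin Mapping Class Groups}\label{sec:mcg}

This section concerns an abstract surface $\Sigma$. We start with two standard properties of slide groups.

\begin{lemma}\label{basic}
Let $m\subset\Sigma$ be a nonseparating curve.
\begin{enumerate}
\item The group $K_m$ acts transitively on the curves dual to $m$.
\item Let $a\subset\Sigma_m$ be a nonseparating curve that misses the caps. Every element of $K_a(\Sigma_m)$ is $\rho_m(k)$ for some $k\in K_a(\Sigma)\cap\Stab(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $b,b'$ be dual to $m$, and make them agree near $m$. There is a diffeomorphism between regular neighborhoods of $m\cup b$ and $m\cup b'$ that is the identity near $m$ and takes $b$ to $b'$. In $\Sigma_m$ it becomes an orientation preserving diffeomorphism between two disks. By the disk theorem, this extends to a diffeomorphism of $\Sigma_m$ isotopic to the identity. The extension is the identity near the caps, so it defines an element of $K_m$ taking $b$ to $b'$.

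(b) By the cutting homomorphism and the Birman exact sequence \cite[Sections 3.6 and 9.1]{FM}, an element of $K_a(\Sigma_m)$ is obtained, up to a power of $T_a$, by pushing the two caps of $a$ along a braid in $(\Sigma_m)_a$. Homotope the strands off the two caps of $m$. The same push and the same power of $T_a$ then make sense on $\Sigma$, away from $m$, and define $k$.
\end{proof}

\subsection{Curve surgery}

\begin{lemma}\label{surgery}
Let $\mathcal V$ be a nonempty set of isotopy classes of nonseparating curves. Suppose that whenever $a\in\mathcal V$ and $b$ is dual to $a$, at least one of $b$ and $T_a(b)$ lies in $\mathcal V$. Then every nonseparating curve $\gamma$ is dual to a member of $\mathcal V$.
\end{lemma}

\begin{proof}
Consider all curves $a$ that represent members of $\mathcal V$, are transverse to $\gamma$, and meet $\gamma$. Such curves exist, since we do not ask for minimal position. Choose one with $n=|a\cap\gamma|\geq1$ least, and suppose that $n\ge2$. Then $\gamma$ cuts $a$ into $n$ open \textit{segments}. Call the components of $\Sigma\setminus(a\cup\gamma)$ \textit{regions}. Every region borders a segment.

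Some region $R$ borders $a$ both from the left and from the right. Otherwise, label each region by the side from which it borders $a$. Two regions adjacent across an arc of $\gamma\setminus a$ have the same label, as one sees at an endpoint of that arc. Since $\Sigma\setminus a$ is connected, only one label would occur, which is absurd.

The region $R$ borders at least two segments. Indeed, if it bordered only the segment $I$, then $R\cup I$ would be a component of $\Sigma\setminus\gamma$ missing the other segments, whereas $\Sigma\setminus\gamma$ is connected.

Hence there is an embedded arc through $R$ from the left side of one segment to the right side of a different segment. Its endpoints divide $a$ into two arcs, each of which meets $\gamma$. Closing it up with either of these gives two curves, each meeting $\gamma$ at least once and at most $n-1$ times. Both curves are dual to $a$, and one is the image of the other under $T_a$. So one of them lies in $\mathcal V$, contrary to the choice of $n$.
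\end{proof}

\subsection{A generation criterion}

\begin{proposition}\label{criterion}
Let $m,c\subset\Sigma$ be dual curves, and let $G\le\Mod(\Sigma)$ be a subgroup with
\[ T_c\in G\qquad\text{and}\qquad K_m\subset G\cup GT_m. \]
\begin{enumerate}
\item Every nonseparating curve lies in the $G$-orbit of $m$ or of $c$.
\item If $T_m\in G$, then $G=\Mod(\Sigma)$.
\item If $G$ preserves a quadratic form $q$ with $q(m)=0$, then $G=\Mod(\Sigma)[q]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Since $T_m(c)=T_c^{-1}(m)$, every element of $GT_m$ sends $c$ into the orbit $G\cdot m$. Let $b$ be dual to $m$. By Lemma \ref{basic}(a), $b=k(c)$ for some $k\in K_m$, and so $b\in G\cdot c\cup G\cdot m$.

Moreover, one of $k$ and $T_mk$ lies in $GT_m$: if both lie in $G$, then $T_m\in G$ and $GT_m=G$. So one of $b$ and $T_m(b)$ lies in $G\cdot m$. Translating by $G$, we see that Lemma \ref{surgery} applies to $\mathcal V=G\cdot m$. Every nonseparating curve is therefore a $G$-translate of a curve dual to $m$, and so lies in $G\cdot c\cup G\cdot m$.

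(b) By (a), each twist about a nonseparating curve is conjugate under $G$ to $T_m$ or $T_c$. So $G$ contains all such twists, and they generate $\Mod(\Sigma)$.

(c) We induct on the genus. By \eqref{twistq}, $q(c)=1$. So by (a), a nonseparating curve $a$ lies in $G\cdot c$ if $q(a)=1$, and in $G\cdot m$ if $q(a)=0$. Conjugating the hypotheses gives
\begin{equation}\label{everycurve}
T_a\in G\ \text{ if } q(a)=1,\qquad\qquad K_a\subset G\cup GT_a\ \text{ if } q(a)=0.
\end{equation}
As $q(m)=0$, the form $q$ descends to a form $\bar q$ on $H_1(\Sigma_m;\Z/2)=m^\perp/\langle m\rangle$. The group $\bar G=\rho_m(G\cap\Stab(m))$ preserves $\bar q$. We claim that $\bar G=\Mod(\Sigma_m)[\bar q]$.

A nonseparating curve $a\subset\Sigma_m$ can be moved off the caps, and is then a nonseparating curve on $\Sigma$ with $q(a)=\bar q(a)$. By \eqref{everycurve}, $T_a\in\bar G$ whenever $\bar q(a)=1$. If no nonseparating curve has $\bar q(a)=0$, the claim follows from the Dehn--Lickorish theorem. This covers the base case, in which $\Sigma_m$ is a sphere. Otherwise, fix a nonseparating curve $a$ with $\bar q(a)=0$. By \eqref{everycurve} and Lemma \ref{basic}(b),
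\[ K_a(\Sigma_m)\subset\bar G\cup\bar GT_a. \]
Choose $b\subset\Sigma_m$ dual to $a$. Replacing $b$ by $T_a(b)$ if necessary, we have $\bar q(b)=1$, so that $T_b\in\bar G$. The claim now follows from the inductive hypothesis, applied to $\bar G$ and the pair $a,b$.

Finally, let $f\in\Mod(\Sigma)[q]$. Since $q(f(m))=0$, we may multiply $f$ on the left by an element of $G$ so that it fixes $m$. Then $\rho_m(f)$ preserves $\bar q$, so by the claim a second such multiplication puts $f$ in $K_m\subset G\cup GT_m$. No element of $GT_m$ preserves $q$, by \eqref{twistq}. Hence $f\in G$.
\end{proof}

\section{(Spin) Flexible Surfaces after a Single Stabilization}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thmB}]
Choose a chart $\R^4\subset M$ that meets $S$ in $\R^2$. The surface $\Sigma=S\#T$ is obtained from $S$ by attaching an unknotted 1-handle $h$ inside a ball $B^3\subset\R^3$. Let $m$ be its belt circle, and put $G=\E_0(M,\Sigma)$.

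The $(1,1)$-curve $c$ on the standard punctured torus in $B^3$ is dual to $m$. It is unknotted with surface framing $\pm1$, so its neighborhood in $\Sigma$ is a Hopf band in the boundary of $B^3\times[0,1]$. By Lemma \ref{hopf}, $T_c\in G$. By Proposition \ref{slide}, $K_m\subset G\cup GT_m$. Thus Proposition \ref{criterion} applies.

If $S$ is not characteristic, then $T_m\in G$ by Proposition \ref{slide}. So $G=\Mod(\Sigma)$, and $\Sigma$ is flexible.

If $S$ is characteristic, so is the homologous surface $\Sigma$, and $G$ preserves $q_\Sigma$. The curve $m$ bounds the disk $h(\{1/2\}\times D^2)$. The interior of this disk misses $\Sigma$, and the normal field $\partial_th$ extends over it, so $q_\Sigma(m)=0$. Therefore $G=\Mod(\Sigma)[q_\Sigma]$, and $\Sigma$ is spin-flexible by \eqref{upper}.

For the last assertion, $\pi_1(\CP^2\setminus X_d)\cong\Z/d$ is generated by a meridian, by Zariski's theorem \cite{Zar}, and the class $d[\CP^1]$ is characteristic exactly when $d$ is odd.
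\end{proof}

It remains to find simple representatives. The construction is standard; see \cite{HK,Boy,BS16}.

\begin{proof}[Proof of Theorem \ref{thmA}]
Represent the given class by a connected surface $S$. Let $\mu$ be a meridian, and let $g_1,\dots,g_n$ generate $\pi_1(M\setminus S)$. Attach disjoint 1-handles to $S$ whose cores follow the loops $g_i$, and call the resulting homologous surface $S'$.

Deleting the solid handles from $M\setminus S$ does not change the fundamental group, since their cores have codimension three. To obtain $M\setminus S'$, we put back the interior of each handle and of its two feet. The former adds one generator, the meridian of the tube. The latter add two relations, which equate this generator with $\mu$ and with $g_i\mu g_i^{-1}$. So $\pi_1(M\setminus S')$ is a quotient of $\pi_1(M\setminus S)$ in which $\mu$ is central. Since $M$ is simply connected, $\mu$ normally generates this group, and hence generates it.

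Thus $S'$ is simple, and by Theorem \ref{thmB} the surface $S'\#T$ is the required representative.
\end{proof}

\begin{rmk}
The same calculation shows that a stabilization of a simple surface is simple. Theorem \ref{thmB} therefore holds for any positive number of stabilizations. For the unknotted sphere in $S^4$, this recovers the theorems of Montesinos and Hirose quoted in the introduction.
\end{rmk}

\end{document}
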